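\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\lsl}{\lesssim_\lambda}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\GV}{\mathfrak V}
\newcommand{\GG}{\mathfrak G}
\newcommand{\gm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
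\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Trace formulas up to the surface term]{Trace formulas for Wiener--Hopf operators up to the surface term, uniformly in the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traces of non-smooth functions of truncated Wiener--Hopf operators with the Fermi symbol on $L^2(\R^d)$, $d\ge1$. We obtain an asymptotic formula with remainder $o(\al^{d-1})$ in the scaling parameter $\al$, uniformly over bounded temperatures $T\ge0$ and without any restriction on $\al T$. At $T=0$ it gives the third term of Widom's formula for piecewise smooth regions, with an explicit geometric coefficient, and the sharp remainder $O(\al^{d-1})$ for the eigenvalue counting function. For the R\'enyi entropies of free fermions in such regions the remainder is $O(\al^{d-1-\delta})$, and the crossover between ground-state and thermal behaviour is found explicitly.
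\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a set $\La\subset\R^d$, a real bounded symbol $a=a(\xi)$ and $\al\ge1$, put $\op_\al(a)=a(-i\al^{-1}\nabla)$ and
\[
W_\al(a;\La)=\chi_\La\op_\al(a)\chi_\La,\qquad
D_\al(a,\La;f)=\chi_\La f(W_\al(a;\La))\chi_\La-W_\al(f\circ a;\La).
\]
We study $\tr D_\al$ as $\al\to\infty$. The principal example is the Fermi symbol
\begin{equation}\label{fermi}
a_T(\xi)=\phi\Bigl(\frac{h(\xi)-\mu}{T}\Bigr),\qquad \phi(u)=\frac1{1+e^u},
\end{equation}
which at $T=0$ becomes the indicator of the Fermi sea $\Om=\{h<\mu\}$. When $f$ is a R\'enyi entropy function, this trace determines the entanglement entropy of the free Fermi gas.

For $d=1$ and non-smooth $f$, H.~Leschke, A.V.~Sobolev and W.~Spitzer \cite[Theorem 8.6]{LSS} proved that
\begin{equation}\label{old}
\tr D_\al(a_T,\La;f)=\CB(a_T;f)+o(|\log T|),\qquad \al T\ge\al_0>0,
\end{equation}
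where $\CB$ is the coefficient of H.~Widom \cite{W82}. They also found $\CB(a_T;f)$ up to $O(1)$ as $T\downarrow0$. For $d\ge2$ and piecewise $C^1$ regions, Sobolev treated fixed $T>0$ in \cite{S19}. In \cite{S17} he treated the joint limit $\al\to\infty$, $T\to0$, with the result
\begin{equation}\label{old2}
\tr D_\al(a_T,\La;f)=\al^{d-1}\bigl(U(f)\GV+o(1)\bigr)\log\min\{\al,T^{-1}\}.
\end{equation}
The coefficients are defined in Section \ref{results}. At $T=0$, \eqref{old2} is the formula conjectured by Widom and proved in \cite{LW} for $d=1$ and in \cite{S13,S14} for $d\ge 2$. It has recently been extended to sets of finite perimeter and polynomial $f$ by Fournais, Larsen, Seiringer and Solovej (see the account in \cite{KL}), to rougher $f$ in \cite{KL}, and to Schr\"odinger operators in \cite{MZ}. In these low-temperature results the remainder is only logarithmically small compared with the main term. They therefore see neither the term of order $\al^{d-1}$ nor the dependence on $\al T$.

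We determine both. Our results are as follows.
\begin{enumerate}
\item \textbf{All temperatures.} Theorem \ref{main} gives $\tr D_\al$ up to $o(\al^{d-1})$, uniformly in $0\le T\le1$, for all $d\ge1$, Lipschitz $\La$, and $f$ with finitely many H\"older singularities. For piecewise $C^{1,\varkappa}$ regions and $T>0$ it reads
\[
\tr D_\al(a_T,\La;f)=\al^{d-1}\bigl(\CB(a_T;f)-U(f)\CR(\al T)+o(1)\bigr),
\]
with an explicit function $\CR$. Thus in \eqref{old} the remainder becomes $o(1)$ once this correction is included, and the condition on $\al T$ disappears.
\item \textbf{Zero temperature.} Theorem \ref{three} is the three-term Widom formula for piecewise $C^{1,\varkappa}$ regions $\La$ and $\Om$.
\item \textbf{Eigenvalue counting.} Theorem \ref{count} is the Landau--Widom formula in every dimension with the remainder $O(\al^{d-1})$, which is sharp.
\end{enumerate}

Special cases were known or predicted. For $d=1$, $T=0$ and one interval, the constant term for determinants is due to Basor and Widom \cite{BW}, and Jin and Korepin \cite{JK} computed its entropic version. The one-dimensional crossover was predicted by conformal field theory \cite{CC}. Swingle \cite{Sw} proposed to regard a Fermi surface as a family of one-dimensional chiral systems, and Swingle and Senthil \cite{SS} used this picture to predict a crossover function for $d\ge2$. For two balls at $T=0$, the term of order $\al^{d-1}$ was calculated in the physics paper \cite{SLMS} by separation of variables. We know of no earlier formula of this order for general regions in dimension $d\ge2$.

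The proof has two parts.

\textbf{Part 1: Sections \ref{estimates}--\ref{proofs}.} We reduce the theorems to three statements about the functions $\log(1+\zeta t)$. The known bounds for non-smooth $f$ lose a logarithm, which is too much here. We remove the logarithm by combining a one-sided estimate with Cartwright's theorem on harmonic functions.

\textbf{Part 2: Sections \ref{model}--\ref{lowT}.} We prove these three statements. The main step is to differentiate the trace in $T$. The derivative is concentrated near $\p\Om$, and up to an error integrable at $T=0$ it equals the derivative for an exactly solvable problem on lines. This makes the picture of \cite{Sw} rigorous.

Section \ref{entropy} contains the application to entropies. Two cases covered by \cite{LSS} are not treated here: general multi-scale symbols, and subsets of $\R$ that contain exactly one half-line.

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\al,T,\la$. For real $\la$ we write $X\lsl Y$ if $X\le Ce^{C|\la|}Y$. The positive constants $c,C,\delta$ may change from line to line. We abbreviate $\op=\op_1$, $D=D_1$ and $\langle t\rangle=(1+t^2)^{1/2}$. Note that $D_\al(a,\La;f)$ is unitarily equivalent to $D(a,\al\La;f)$.

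\section{Estimates}\label{estimates}

\subsection{Regions}
By a \emph{region} we mean a finite union $\Sigma$ of Lipschitz domains with disjoint closures, such that $\Sigma$ or its complement is bounded. \emph{Throughout, $\La$ is a region.} For $d=1$, boundary integrals are sums. Let $n_x$ be the exterior normal and $H_x$ the tangent half-space at $x\in\p\Sigma$. Let $\osc(x,r)$ be the essential supremum of $|n_y-n_x|$ over $y\in\p\Sigma\cap B(x,r)$. We call $\Sigma$ \emph{regular} if, for some $\varkappa\in(0,1)$,
\[
\int_{\p\Sigma}\osc(x,r)\,dS_x\lesssim r^\varkappa,\qquad r>0.
\]
Piecewise $C^{1,\varkappa}$ regions, in particular Lipschitz polytopes, are regular. The representation of $\p\Sigma$ by Lipschitz graphs gives three facts.
\begin{itemize}
\item[(a)] The $r$-neighbourhood of $\p\Sigma$ has volume $O(r+r^d)$.
\item[(b)] Finitely many charts cover a neighbourhood of $\p\Sigma$. In each of them the points are $x+te$, with $x\in\p\Sigma$ and a fixed unit vector $e$ such that $n_x\cdot e\gtrsim1$. The volume element is $n_x\cdot e\,dt\,dS_x$, and the distance to $\p\Sigma$ is comparable to $|t|$. We fix a smooth partition of unity for these charts.
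\item[(c)] For small $r$, the parts of $\p\Sigma$ and $\Sigma\triangle H_x$ in $B(x,r)$ lie within distance $Cr\osc(x,Cr)$ of $\p H_x$.
\end{itemize}
For $|e|=1$ put
\[
\om_\Sigma(y)=\tfrac12|\Sigma\triangle(\Sigma+y)|,\qquad p_\Sigma(e)=\tfrac12\int_{\p\Sigma}|n_x\cdot e|\,dS_x .
\]
Almost every line parallel to $e$ crosses $\p\Sigma$ finitely many times, and the number of crossings integrates to $2p_\Sigma(e)$. A crossing $x$ contributes at most $|t|$ to $2\om_\Sigma(te)$. It contributes exactly $|t|$ unless there is another crossing within distance $|t|$, and in that case $|n_x\cdot e|\lesssim\osc(x,C|t|)$ by (c). Hence
\begin{equation}\label{cov}
0\le p_\Sigma(e)|t|-\om_\Sigma(te)=
\begin{cases}o(t)&\text{as }t\to0,\\ O(|t|^{1+\varkappa})&\text{if $\Sigma$ is regular.}\end{cases}
\end{equation}
For regular $\Sigma$ we may therefore define
\begin{equation}\label{Ldef}
\CL_\Sigma(e)=\lim_{\ve\downarrow0}\Bigl[\int_\ve^\infty\frac{\om_\Sigma(te)}{t^2}\,dt+p_\Sigma(e)(\log\ve-1)\Bigr],
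\end{equation}
and the convergence has rate $O(\ve^\varkappa)$. For an interval, $\CL_\Sigma$ is the logarithm of its length.

\subsection{Symbols}
The following condition is assumed throughout.

\begin{cond}\label{acond}
The set $\Om$ is a bounded regular region, $a_0=\chi_\Om$, and $a_T(\xi)\in[0,1]$ is smooth in $(T,\xi)\in(0,1]\times\R^d$. With $\rho(\xi)=\dist(\xi,\p\Om)$,
\begin{equation}\label{a1}
|a_T-\chi_\Om|+T|\p_Ta_T|+T^k|\nabla^ka_T|\le C_{k,N}\langle\rho/T\rangle^{-N},\qquad k,N\ge1.
\end{equation}
There are $\nu\in(0,1)$, a measurable function $v_\xi$ on $\p\Om$ with $c\le v_\xi\le C$, and sets $\Xi_T\subset\p\Om$ with $|\p\Om\setminus\Xi_T|\lesssim T^\nu$, such that
\begin{equation}\label{a2}
\bigl|(T\p_T)^k\bigl[a_T(\xi+\eta)-\phi(v_\xi n_\xi\cdot\eta/T)\bigr]\bigr|\lesssim T^\nu,\qquad k=0,1,\quad \xi\in\Xi_T,\quad|\eta|\le T^{1-\nu}.
\end{equation}
\end{cond}

\emph{The Fermi symbol.} As in \cite{LSS}, let $h$ be smooth, let $h\ge c|\xi|^{\beta_1}$ for large $\xi$ with $\beta_1>0$, let all derivatives of $h$ be $O(\langle\xi\rangle^{\beta_2})$, and let $\nabla h\ne0$ on $\{h=\mu\}$. Then $|h-\mu|\gtrsim\min\{\rho,\rho^{\beta_1}\}$, which gives \eqref{a1} for the symbol \eqref{fermi}. Taylor's formula gives \eqref{a2} with $v=|\nabla h|$, $\nu=1/3$ and $\Xi_T=\p\Om$. Any bounded range of temperatures reduces to $[0,1]$ by rescaling $h-\mu$.

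\emph{Arbitrary regular $\Om$.} Let $\Theta$ be the Schwartz function with Fourier transform
$\pi|x|/\sinh\pi|x|=\prod_{j\ge1}(1+|x|^2/j^2)^{-1}$. Each factor is positive definite, so $\Theta$ is a probability density. Its one-dimensional marginals equal $-\phi'$. Put $a_T=\chi_\Om*T^{-d}\Theta(\cdot/T)$. Then \eqref{a1} is immediate, and \eqref{a2} with $v=1$ is exact for a half-space. Take $\nu=\varkappa/8$ and $\Xi_T=\{\xi:\osc(\xi,T^{1/2})\le T^{2\nu}\}$. The complement of $\Xi_T$ has measure $O(T^{2\nu})$. For $\xi\in\Xi_T$ and small $T$, the set $(\Om\triangle H_\xi)\cap B(\xi,2T^{1-\nu})$ lies in a slab of width $O(T^{1+\nu})$ by (c), and \eqref{a2} follows. So every bounded regular $\Om$ occurs in Condition \ref{acond}.

\subsection{Schatten--von Neumann bounds}
Let $\|X\|_\si^\si=\sum_js_j(X)^\si$, where $s_j(X)$ are the singular values. For $0<\si\le1$ this quantity is subadditive. Put
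\[
P=\chi_{\al\La},\qquad A=\op(a_T),\qquad \tau=\max\{T,\al^{-1}\},\qquad L=\log(e/\tau).
\]
Let $\psi$ be the indicator of $\{x\in\al\La:\dist(x,\al\p\La)>1/\tau\}$, mollified over the distance $1/(2\tau)$. Bounds of the following type appear in \cite{LSS,S17}.

\begin{lem}\label{schatten}
For $0<\si\le1$ and $0\le T\le1$ we have $\|(1-P)AP\|_\si^\si\lesssim\al^{d-1}L$ and $\|[\psi,A]\|_\si^\si\lesssim\al^{d-1}$.
\end{lem}

\begin{proof}
Fix a real $g\in C_0^\infty((-1,1)^d)$ with $\sum_{j\in\mathbb Z^d}g(x-j)^2=1$. For $\al^{-1}\le r\le1$, the functions $g_{jk}=(r/2\pi)^{d/2}g(rx-j)e^{irk\cdot x}$, $j,k\in\mathbb Z^d$, form a Parseval frame. Hence
\[
\|XY\|_\si^\si\le\sum_{j,k}\|Xg_{jk}\|^\si\|Y^*g_{jk}\|^\si .
\]
Put $d_j=1+r\dist(j/r,\al\p\La)$ and $d_k'=1+\rho(rk)/r$. By (a), for large $N$ we have $\sum d_j^{-N}\lesssim(\al r)^{d-1}$ and $\sum(d_k')^{-N}\lesssim r^{1-d}$. So the double sum is $O(\al^{d-1})$ whenever its terms are both $O(d_j^{-N})$ and $O((d'_k)^{-N})$ for every $N$.

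Write $a_\tau$ as the sum of $a_1$ and $O(L)$ differences $a_r-a_{r'}$ with $\tau\le r\le r'\le2r$. Each summand $b$ satisfies $r^l|\nabla^lb|\lesssim\langle\rho/r\rangle^{-N}$ for all $l\ge0$, with $r=1$ for $a_1$. Thus $\op(b)g_{jk}$ has norm $O((d'_k)^{-N})$ and decays rapidly away from $j/r$ on the scale $1/r$. The criterion applies to $X=(1-P)\op(b)$, $Y=P$, and gives the first bound for $T=\tau$.

Next take $r=\tau$, $X=[\psi,\op(a_\tau)]$ and $Y=1$. If $d_j$ is large, then $\psi$ is constant on $B(j/r,d_j/2r)$, and $g_{jk}$ and $\op(a_\tau)g_{jk}$ are $O(d_j^{-N})$ outside this ball. If $d_k'$ is large, then $a_\tau$ is constant up to $O((d_k')^{-N})$ on $B(rk,rd_k'/2)$, and the Fourier transforms of $g_{jk}$ and $\psi g_{jk}$ are $O((d_k')^{-N})$ outside this ball. This gives the second bound for $T=\tau$.

Finally, let $T<\tau=\al^{-1}$. Both $P$ and $\psi$ are constant outside a ball $B$ of radius $C\al$. The criterion with $r=\tau$ gives $\|\op(a_T-a_\tau)\chi_B\|_\si^\si\lesssim\al^{d-1}$, which completes the proof.
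\end{proof}

\subsection{Bounds for resolvents}
For $\la$ in the strip $\mathbb S=\{|\im\la|<\pi\}$ and $t\in[0,1]$ put
\[
\zeta=e^\la-1,\qquad \ell_\la(t)=\log(1+\zeta t),\qquad m_\la(t)=\p_\la\ell_\la(t)=\frac{e^\la t}{1+\zeta t}.
\]
Then $m_\la(\phi(s))=\phi(s-\la)$. We also write
\[
\ep=\pi-|\im\la|,\qquad w_\si(\la)=\ep^{-1-\si}e^{\si|\re\la|},\qquad \CT(T;f)=\al^{1-d}\tr D(a_T,\al\La;f).
\]

\begin{lem}\label{apriori}
For $0<\si\le1$ and $0\le T\le1$,
\begin{gather}
\|D(a_T,\al\La;m_\la)\|_1\lesssim\al^{d-1}L\,w_\si(\la),\qquad\la\in\mathbb S,\label{two}\\
\im\CT(T;m_\la)\ge-Cw_\si(\la),\qquad0<\im\la<\pi.\label{one}
\end{gather}
\end{lem}

\begin{proof}
Let $0\le X,Y\le1$ and $\|J\|\le1$. We have $|1+\zeta t|\gtrsim\ep(1-t+e^{\re\la}t)$ and
\[
Jm_\la(X)-m_\la(Y)J=e^\la(1+\zeta Y)^{-1}(JX-YJ)(1+\zeta X)^{-1}.
\]
The singular values of the left-hand side are therefore bounded both by $C\ep^{-1}$ and by $C\ep^{-2}e^{|\re\la|}s_j(JX-YJ)$. Taking a geometric mean gives
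\begin{equation}\label{quasi}
\|Jm_\la(X)-m_\la(Y)J\|_1\lesssim w_\si(\la)\|JX-YJ\|_\si^\si .
\end{equation}
The choice $J=P$, $X=W:=PAP$, $Y=A$ and Lemma \ref{schatten} give \eqref{two}.

Let $D$ be the operator in \eqref{two} and $\psi_1=(P-\psi^2)^{1/2}$. Then $\tr D=\tr\psi D\psi+\tr\psi_1D\psi_1$. We have
\[
\psi D\psi=\bigl(\psi m_\la(W)-m_\la(A)\psi\bigr)\psi+[m_\la(A),\psi]\psi,\qquad \psi W-A\psi=[\psi,A]P.
\]
So $\|\psi D\psi\|_1\lesssim\al^{d-1}w_\si$ by \eqref{quasi} and Lemma \ref{schatten}. For $\la=x+iy$, $0<y<\pi$, and $t=\phi(s)$,
\[
0\le\im m_\la(t)=\frac{\sin y}{2(\cosh(s-x)+\cos y)}\lesssim w_\si(\la)\,(t(1-t))^\si .
\]
Discarding the non-negative operator $\psi_1\im m_\la(W)\psi_1$, we obtain
\[
\im\tr\psi_1D\psi_1\ge-(2\pi)^{-d}\|\psi_1\|_{L^2}^2\int\im m_\la(a_T)\,d\xi\ge-C\al^{d-1}\tau^{-1}Tw_\si .
\]
Since $T\le\tau$, this proves \eqref{one}.
\end{proof}

\section{Asymptotic results}\label{results}

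\subsection{The coefficients}
\begin{cond}\label{fcond}
The function $f\in C[0,1]$ is $C^2$ outside a finite set $X\supset\{0,1\}$, and $|f''(t)|\lesssim\dist(t,X)^{\gamma_0-2}$ for some $\gamma_0\in(0,1)$.
\end{cond}

This includes the functions admitted in \cite{LSS,S17,S19}. Put
\[
F(s)=f(\phi(s))-f(1)\phi(s)-f(0)(1-\phi(s)).
\]
We call $f$ \emph{analytic} if, for some $b\in(0,1]$, the function $F$ is holomorphic in $|\im s|<b$ and $|F(s)|\le Me^{-b|s|}$ there. Define
\begin{gather*}
U(s_1,s_2;f)=\int_0^1\frac{f((1-t)s_1+ts_2)-(1-t)f(s_1)-tf(s_2)}{t(1-t)}\,dt,\\
U(f)=U(0,1;f)=\int_\R F(s)\,ds,\qquad V(f)=-\int_\R F(s)\re\psi_0\Bigl(\frac12+\frac{is}{2\pi}\Bigr)ds,
\end{gather*}
where $\psi_0=\Gamma'/\Gamma$. Note that $U(m_\la)=\la$ and $U(\ell_\la)=\la^2/2$. Widom's coefficient is
\begin{gather*}
\CB(a;f)=(2\pi)^{1-d}\int_{\p\La}\CA(a,n_x;f)\,dS_x,\\
\CA(a,e;f)=\frac1{8\pi^2}\int_{e^\perp}\ \mathrm{p.v.}\!\iint_{\R^2}\frac{U(a(\xi+t_1e),a(\xi+t_2e);f)}{|t_1-t_2|^2}\,dt_1dt_2\,d\xi .
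\end{gather*}
We use two known facts, the first from \cite{W82} and the second from \cite[Proposition 4.5]{LSS} and \cite[Section 3]{S19}.

\begin{prop}\label{known}
\textup{(i)} If $d=1$, $a$ is a Schwartz function with values in $[0,1]$, and $f$ is holomorphic near $[0,1]$, then $\tr D(a,\R_\pm;f)=\CA(a,1;f)$.

\textup{(ii)} Fix $T>0$. Then $|\CB(a_T;f)|\lesssim\|f''\|_\infty$. If $f$ is supported in $|t-t_0|\le R$ and $|f^{(k)}(t)|\le|t-t_0|^{\gamma_0-k}$ for $k\le2$, then $|\CB(a_T;f)|\lesssim R^{\gamma_0/2}$.
\end{prop}

Let $k_\theta(t)=\theta^2/(4\sinh^2\pi\theta t)$ for $\theta>0$, and $k_0(t)=(2\pi t)^{-2}$. Put
\begin{gather*}
\GV=(2\pi)^{-d-1}\int_{\p\La}\int_{\p\Om}|n_x\cdot n_\xi|\,dS_\xi dS_x,\\
\CC(\al,T)=(2\pi)^{1-d}\int_{\p\Om}\int_\R\om_\La(tn_\xi)\bigl(k_{\al T/v_\xi}(t)-k_{\al/v_\xi}(t)\bigr)dt\,dS_\xi .
\end{gather*}
Finally, let $\CB_*(T;f)=\CB(a_T;f)+U(f)\GV\log T$ for $T>0$, and
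\begin{equation}\label{B0}
\begin{split}
\CB_*(0;f)=\GV V(f)+\frac{U(f)}{(2\pi)^{d+1}}\int_{\p\La}\Bigl[&\int_{\p\Om}|n_x\cdot n_\xi|\log\frac{v_\xi|n_x\cdot n_\xi|}{2\pi}\,dS_\xi\\
&+2\CL_\Om(n_x)\Bigr]dS_x .
\end{split}
\end{equation}

\subsection{The main results}

\begin{thm}\label{main}
Let $d\ge1$, let $\La$ be a region, and assume Conditions \ref{acond} and \ref{fcond}. Then $D_\al(a_T,\La;f)$ is trace class, and as $\al\to\infty$,
\begin{equation}\label{maineq}
\tr D_\al(a_T,\La;f)=\al^{d-1}\bigl(U(f)\,\CC(\al,T)+\CB_*(T;f)+o(1)\bigr)
\end{equation}
uniformly in $T\in[0,1]$. Moreover, $\CB_*(T;f)\to\CB_*(0;f)$ as $T\downarrow0$.

If $\La$ is regular and $f$ is analytic, then the $o(1)$ is $O(M\al^{-\delta})$ and $\CB_*(T;f)-\CB_*(0;f)=O(MT^\delta)$. Here $\delta>0$ and the constants depend on $f$ only through $b$.
\end{thm}

\begin{thm}\label{three}
Let $\La$ and $\Om$ be regular regions with $\Om$ bounded, and let $f$ satisfy Condition \ref{fcond}. Then
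\[
\tr D_\al(\chi_\Om,\La;f)=U(f)\GV\,\al^{d-1}\log\al+\bigl(V(f)\GV+U(f)\GG\bigr)\al^{d-1}+o(\al^{d-1}),
\]
where
\[
(2\pi)^{d+1}\GG=\int_{\p\La}\int_{\p\Om}|n_x\cdot n_\xi|\log|n_x\cdot n_\xi|\,dS_\xi dS_x+2\int_{\p\Om}\CL_\La(n_\xi)\,dS_\xi+2\int_{\p\La}\CL_\Om(n_x)\,dS_x .
\]
For analytic $f$ the remainder is $O(M\al^{d-1-\delta})$.
\end{thm}

For convex bodies the coefficient has a simple form. Let $y$ be the chord of $\La$ from $x$ parallel to $n_\xi$, and let $\eta$ be the chord of $\Om$ from $\xi$ parallel to $n_x$, both regarded as vectors. Then
\[
\GG=(2\pi)^{-d-1}\int_{\p\La}\int_{\p\Om}|n_x\cdot n_\xi|\log|y\cdot\eta|\,dS_\xi dS_x .
\]

\begin{thm}\label{count}
Let $\La$ and $\Om$ be bounded regular regions, and let $N_\al(t)$ be the number of eigenvalues of $W_\al(\chi_\Om;\La)$ greater than $t$. Then, locally uniformly in $t\in(0,1)$,
\[
N_\al(t)=\Bigl(\frac\al{2\pi}\Bigr)^d|\La||\Om|+\GV\log\frac{1-t}t\;\al^{d-1}\log\al+O(\al^{d-1}).
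\]
\end{thm}

\begin{rem}
The remainders are sharp in the following sense. Let $\La=\Om=(0,1)^d$, so that the eigenvalues are products of the one-dimensional eigenvalues $t_j$. For large $\al$, Theorem \ref{count} shows that some $t_j$ lies in $[1/3,2/3]$. Since $\sum t_j(1-t_j)\lesssim\log\al$, at least $c\al$ of the $t_j$ exceed $1-\al^{-1/2}$. Hence an interval of length $O(\al^{-1/2})$ inside $(0.3,0.7)$ contains $c\al^{d-1}$ eigenvalues.

Consequently the remainder in Theorem \ref{count} cannot be made $o(\al^{d-1})$, even by adding a term $g(t)\al^{d-1}$ with $g$ continuous. Also, no bound $O(\al^{d-1-\delta})$ with $0<\delta<1$ holds in Theorem \ref{three} for all $f\in C^2$ supported in $[1/4,3/4]$. By the uniform boundedness principle such a bound would hold with a constant $C\|f\|_{C^2}$, and a bump of width $\al^{-\delta/4}$ over the cluster contradicts this. For analytic $f$ we do not determine the best $\delta$.
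\end{rem}

The theorems follow from three propositions, whose proofs are deferred to Sections \ref{model}--\ref{lowT}. Put
\[
\CE(T;f)=\CT(T;f)-U(f)\,\CC(\al,T).
\]

\begin{prop}\label{flow}
For $\la\in\R$, $\al\ge1$ and $0\le T'\le T\le1$ we have $|\CE(T;\ell_\la)-\CE(T';\ell_\la)|\lsl T^\delta$.
\end{prop}

\begin{prop}\label{smooth}
There is a function $\beta(\al)\to0$, which is $O(\al^{-\delta})$ for regular $\La$, such that $|\CT(T;\ell_\la)-\CB(a_T;\ell_\la)|\lsl T^{-2}\beta(\al)$ for $\la\in\R$ and $0<T\le1$.
\end{prop}

\begin{prop}\label{coef}
For $\la\in\R$ and $0<T\le1$ we have $|\CB_*(T;\ell_\la)-\CB_*(0;\ell_\la)|\lsl T^\delta$.
\end{prop}

\section{Proofs of Theorems \ref{main}, \ref{three} and \ref{count}}\label{proofs}

The function $k_\theta$ decreases in $\theta$, and Frullani's integral gives $\int|t|(k_{\theta T}-k_\theta)\,dt=-(2\pi^2)^{-1}\log T$. Hence for $T>0$,
\begin{equation}\label{Cdef}
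-\GV\log T-\CC(\al,T)=(2\pi)^{1-d}\int_{\p\Om}\int_\R\bigl(p_\La(n_\xi)|t|-\om_\La(tn_\xi)\bigr)\bigl(k_{\al T/v_\xi}-k_{\al/v_\xi}\bigr)dt\,dS_\xi .
\end{equation}
The right-hand side is non-negative and decreases in $T$. By \eqref{cov} it tends to zero as $\al\to\infty$ for fixed $T$, and it is $O((\al T)^{-\varkappa})$ for regular $\La$. Since $\om_\La(y)\lesssim\min\{|y|,1\}$ and $k_0-k_\theta\lesssim\min\{\theta^2,t^{-2}\}$, we also have $\CC(\al,T)\le\CC(\al,0)\lesssim1+\log\al$. Therefore
\begin{equation}\label{CL}
0\le\CC(\al,T)\lesssim L.
\end{equation}

\begin{lem}\label{lines}
Let $H$ be holomorphic in $\mathbb S$, with $|H|\le C_\si M\ep^{-2}e^{\si|\re\la|}$ for every $\si>0$. Suppose that $|H|\lsl M\beta$ on $\R$, where $\beta\le1$. Then for $0<\si\le1/4$ there is $c>0$ such that
\[
|H'(\la)|\lesssim M\ep^{-3}e^{\si|\re\la|}\beta^{c\ep},\qquad\la\in\mathbb S.
\]
\end{lem}

\begin{proof}
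A geometric mean of the two hypotheses gives $|H|\lesssim M\beta^{c}e^{\si|\la|}$ on $\R$. Apply the three lines theorem to $H/\cosh\si\la$ between $\R$ and each of the lines $\im\la=\pm(\pi-\ep/4)$. Then use Cauchy's estimate on a disc of radius $\ep/2$.
\end{proof}

We also need Cartwright's theorem \cite{Ca} (see also \cite{LMM}). \emph{If $u$ is harmonic in the unit disc, $u(0)=0$, and $u\le(1-|z|)^{-q}$ with $q>1$, then $|u|\le C_q(1-|z|)^{-q}$.} Integrating the gradient estimate gives the same bound for the conjugate function vanishing at $0$.

\begin{lem}\label{nolog}
For every $\si>0$ we have $|\CE(T;m_\la)|\lesssim w_\si(\la)$, uniformly in $\al\ge1$, $T\in[0,1]$ and $\la\in\mathbb S$.
\end{lem}

\begin{proof}
We may assume $\si\le1/4$. For $T/2\le T'\le T$, apply Lemma \ref{lines} to $H=\CE(T;\ell_\la)-\CE(T';\ell_\la)$ with $M=\log(e/T)$ and $\beta=T^\delta$. Its hypotheses hold by \eqref{two}, \eqref{CL} and Proposition \ref{flow}. Summing over dyadic temperatures gives
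\begin{equation}\label{cflow}
|\CE(T;m_\la)-\CE(T';m_\la)|\lesssim\ep^{-5}e^{\si|\re\la|}T^{c\ep},\qquad0<T'\le T\le1.
\end{equation}
The value $T'=0$ is included by Proposition \ref{flow} and Vitali's theorem at fixed $\al$. Taking $T=1$ in \eqref{cflow} proves the lemma for $|\im\la|\le\pi/2$.

Let $0<\im\la<\pi$, and define $T_\ep$ by $T_\ep^{c\ep}=(\ep/4)^5$. For $T\ge T_\ep$ we have $L\lesssim\ep^{-1-\si}$, so \eqref{one} and \eqref{CL} give
\[
\im\CE(T;m_\la)\ge-Cw_\si(\la).
\]
By \eqref{cflow}, comparison with $T_\ep$ extends this to $T<T_\ep$. Now apply Cartwright's theorem with $q=1+\si$ to $-\im\CE(T;m_\la)$, minus its value at the centre, in the discs of radius $\pi/2$ centred at $x+i\pi/2$, $x\in\R$. This proves the bound for $\pi/2\le\im\la<\pi$. The lower half of the strip follows by complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $R(T;f)=\CE(T;f)-\CB_*(T;f)$.

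\emph{Step 1: real $\la$.} For $T\ge T_1$, Proposition \ref{smooth} and \eqref{Cdef} give
\[
|R(T;\ell_\la)|\lsl T_1^{-2}\beta(\al)+|\CC(\al,T_1)+\GV\log T_1|.
\]
For $T<T_1$, Propositions \ref{flow} and \ref{coef} give $|R(T;\ell_\la)-R(T_1;\ell_\la)|\lsl T_1^\delta$. Let $T_1=T_1(\al)$ tend to zero slowly; for regular $\La$ take a small power of $\al^{-1}$. Then
\[
\sup_{0\le T\le1}|R(T;\ell_\la)|\lsl\beta_1(\al),
\]
where $\beta_1(\al)\to0$, and $\beta_1(\al)=O(\al^{-\delta})$ for regular $\La$.

\emph{Step 2: complex $\la$.} The function $\CB_*(T;\ell_\la)$ is holomorphic in $\mathbb S$. By Step 1, Lemma \ref{nolog} and Vitali's theorem, $\CE(T;m_\la)\to\CB_*(T;m_\la)$ as $\al\to\infty$. Hence $|\CB_*(T;m_\la)|\lesssim w_\si$ as well. Lemma \ref{lines} with $M=1$ now gives
\begin{align}
|R(T;m_\la)|&\lesssim\min\bigl\{w_\si,\ \ep^{-3}e^{\si|\re\la|}\beta_1(\al)^{c\ep}\bigr\},\label{R1}\\
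|\CB_*(T;m_\la)-\CB_*(0;m_\la)|&\lesssim\min\bigl\{w_\si,\ \ep^{-3}e^{\si|\re\la|}T^{c\ep}\bigr\}.\label{R2}
\end{align}

\emph{Step 3: general $f$.} All the functionals vanish on linear functions. By Lemma \ref{HS} we may assume that $f=\int m_\la\,d\gm(\la)$ with $\int w_\si\,d|\gm|<\infty$. By \eqref{two}, $D(a_T,\al\La;f)$ is the corresponding integral, which converges in trace norm. The functionals $U$ and $V$ commute with the integral by Fubini's theorem.

The same is true of $\CB(a_T;\cdot)$ for fixed $T>0$. Indeed, $\widetilde\CB(f):=\int\CB(a_T;m_\la)\,d\gm$ equals $\lim_{\al\to\infty}\CT(T;f)$ by dominated convergence, so it does not depend on the representation. If $f\in C_0^\infty(0,1)$, the integral for $f$ can be made to converge in $C^2[0,1]$, and then $\widetilde\CB(f)=\CB(a_T;f)$ by Proposition \ref{known}(ii). Both sides are continuous in the $C^2$ norm on functions with a fixed compact support in $(0,1)$, so the identity holds for each dyadic piece in the proof of Lemma \ref{HS}. The tails of the dyadic series tend to zero on both sides, by that proof and by Proposition \ref{known}(ii).

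It remains to integrate \eqref{R1} and \eqref{R2} against $|\gm|$ and use dominated convergence. For analytic $f$ the measure $\gm$ is supported in $\ep\ge b/2$, which gives the power bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Choose a family $a_T$ with $a_0=\chi_\Om$, as in Section \ref{estimates}. We have
\[
4\pi^2\int_\ve^\infty tk_\theta(t)\,dt=1-\log(2\pi\theta\ve)+o(1),\qquad\ve\downarrow0 .
\]
Together with \eqref{cov} and \eqref{Ldef}, this gives
\[
\CC(\al,0)=\frac2{(2\pi)^{d+1}}\int_{\p\Om}\Bigl[\CL_\La(n_\xi)+p_\La(n_\xi)\log\frac{2\pi\al}{v_\xi}\Bigr]dS_\xi+O(\al^{-\varkappa}).
\]
Substitute this and \eqref{B0} into \eqref{maineq} at $T=0$. The terms containing $\log(v_\xi/2\pi)$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $\phi(s_j)$ be the eigenvalues in $(0,1)$. Define the finite measures
\[
\mu_1=\al^{1-d}\sum_j\sech(s_j/2)\,\delta_{s_j},\qquad
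d\mu_2=\sech(s/2)\Bigl[\GV\log\al-\GV\re\psi_0\Bigl(\frac12+\frac{is}{2\pi}\Bigr)+\GG+c_\al\Bigr]ds,
\]
where $c_\al$ makes their masses equal. Theorem \ref{three} with $F=\sech(s/2)$ shows that $c_\al=O(\al^{-\delta})$. With $F=(e^{iks}-1)\sech(s/2)$ and $b=1/4$ it gives
\[
|\hat\mu_1(k)-\hat\mu_2(k)|\lesssim|k|e^{|k|}\al^{-\delta}.
\]
Since $\mu_1\ge0$, Esseen's inequality \cite[Chapter V]{Pe} applies: for any $K>0$,
\[
\sup_s|(\mu_1-\mu_2)(-\infty,s]|\lesssim\int_{-K}^K\frac{|\hat\mu_1(k)-\hat\mu_2(k)|}{|k|}\,dk+\frac1K\Bigl\|\frac{d\mu_2}{ds}\Bigr\|_\infty .
\]
For $K=\frac\delta2\log\al$ the right-hand side is $O(1)$.

Let $t=\phi(s_0)$ and $F=\chi_{(-\infty,s_0)}-\phi$. The function $F(s)\cosh(s/2)$ has bounded variation and vanishes at infinity. Integration by parts yields
\[
\al^{1-d}\bigl(N_\al(t)-\tr W_\al\bigr)=\int F\cosh(s/2)\,d\mu_1=\int F\cosh(s/2)\,d\mu_2+O(1)=\GV s_0\log\al+O(1).
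\]
Finally, $\tr W_\al=(\al/2\pi)^d|\La||\Om|$ and $s_0=\log((1-t)/t)$.
\end{proof}

\section{Proof of Proposition \ref{flow}: the one-dimensional model}\label{model}

From now on $\la$ is real. Let $s$ be a symbol with $e^{-|\la|}\le s\le e^{|\la|}$, and let $S=\op(s)$. We write $S_K$ for the compression of $S$ to $L^2(K)$, and $S_K^{-1}$ for its inverse, extended by zero. For bounded $K$ put
\[
Q_K(s)=\langle\chi_K,(S_K^{-1}-s(0)^{-1})\chi_K\rangle .
\]
For $b\in L^1$ and bounded $X$ we have
\[
\tr X\chi_K\op(b)\chi_K=(2\pi)^{-d}\int b(\xi)\langle\chi_Ke^{i\xi\cdot x},X\chi_Ke^{i\xi\cdot x}\rangle\,d\xi .
\]
Hence, if $s_T-s_1$ is a $C^1$ function of $T$ with values in $L^1$, then
\begin{equation}\label{deriv}
\p_T\Bigl[\tr\log(S_T)_K-\frac{|K|}{(2\pi)^d}\int\log s_T\,d\xi\Bigr]=\frac1{(2\pi)^d}\int\p_Ts_T(\xi)\,Q_K(s_T(\xi+\cdot))\,d\xi .
\end{equation}
If $s_T-1\notin L^1$, the bracket is understood as its increment from $T=1$.

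Identity \eqref{conj} below is a form of the classical diagonalisation of the finite Hilbert transform \cite{KP}. It is also behind the computation of the modular flow in \cite{CH}. We include a proof.

\begin{lem}\label{exact}
Let $I=\bigcup_j(l_j,r_j)$ be a finite union of bounded intervals with disjoint closures. Let $T>0$ and $u_0\in\R$, and let $W_T$ be the compression of $\op(\phi(\cdot/T-u_0))$ to $L^2(I)$. Then
\begin{equation}\label{conj}
m_\la(W_T)=e^{i\la\varphi_T}W_Te^{-i\la\varphi_T},\qquad
\varphi_T(x)=\frac1{2\pi}\sum_j\log\Bigl|\frac{\sinh\pi T(x-l_j)}{\sinh\pi T(x-r_j)}\Bigr| .
\end{equation}
Moreover, with $G(u)=1+\zeta\phi(u-u_0)$,
\begin{equation}\label{oned}
-\frac T{2\pi}\int_\R uG'(u)\,Q_I\bigl(G(u+\cdot/T)\bigr)du=\frac{\la^2}2\int_\R\om_I(t)\,T\p_Tk_T(t)\,dt .
\end{equation}
\end{lem}

\begin{proof}
We have $W_T=e^{iu_0Tx}W_T^0e^{-iu_0Tx}$, where $W_T^0$ has the kernel
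\[
\frac12\delta(x-y)+\mathrm{p.v.}\,\frac T{2i\sinh\pi T(x-y)} .
\]
The unitary substitution $x\mapsto e^{2\pi Tx}$ turns $W_T^0$ into $W=\chi_J\Pi\chi_J$. Here $\Pi=\op(\chi_{\R_-})$, and $J=\bigcup(l_j',r_j')$ is the image of $I$. The function
\[
M(z)=\prod_j\Bigl(\frac{z-l_j'}{z-r_j'}\Bigr)^{i\la/2\pi}
\]
and its reciprocal are bounded and holomorphic off $\bar J$. Its boundary values are $M_\pm=e^{i\la\varphi}e^{\pm\la\chi_J/2}$, where $\varphi$ corresponds to $\varphi_T$ up to an additive constant. Thus $1+\zeta\chi_J=M_+/M_-$. Multiplication by $M_-^{\pm1}$ preserves the range of $\Pi$, and multiplication by $M_+^{\pm1}$ preserves its orthogonal complement. So the inverse of $\Pi(1+\zeta\chi_J)\Pi$ on the range of $\Pi$ is $M_-\Pi M_+^{-1}$. Therefore
\[
W(1+\zeta W)^{-1}=\chi_JM_-\Pi M_+^{-1}\chi_J=e^{-\la}e^{i\la\varphi}We^{-i\la\varphi},
\]
which proves \eqref{conj}.

Let $T'>0$. By \eqref{conj}, the operator $m_\la(W_T)-m_\la(W_{T'})$ is unitarily equivalent to $e^{i\vartheta}W_T^0e^{-i\vartheta}-W^0_{T'}$, where $\vartheta=\la(\varphi_T-\varphi_{T'})+u_0(T-T')x$ is smooth on $\R$. The latter operator has a smooth kernel, equal to $\vartheta'/2\pi$ on the diagonal. So its trace is $(2\pi)^{-1}\int_I\vartheta'$. The corresponding volume term is
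\[
\frac{|I|}{2\pi}\int\bigl[\phi(\xi/T-u_0-\la)-\phi(\xi/T'-u_0-\la)\bigr]d\xi=\frac{|I|}{2\pi}(\la+u_0)(T-T').
\]
For $x\in I$, direct integration gives $\varphi_T'(x)-T=2\pi\int_{\R\setminus I}k_T(x-y)\,dy$. Hence the trace minus the volume term equals $\la\int\om_I(k_T-k_{T'})\,dt$. Integrating in $\la$, we find that the increment of the bracket in \eqref{deriv} for $s_T=G(\cdot/T)$ is $\frac{\la^2}2\int\om_I(k_T-k_{T'})\,dt$. Differentiation in $T$ gives \eqref{oned}.
\end{proof}

\section{Proof of Proposition \ref{flow}: the general case}\label{general}

The next lemma compares a symbol with a one-dimensional one. The set $K$ enters the estimate only through its perimeter.

\begin{lem}\label{compare}
Let $K$ be a bounded region and $Z=|\p K|/T$. Let $e^{-|\la|}\le s\le e^{|\la|}$ and $|\nabla^ks|\lsl T^{-k}$ for $k=1,2$. Then $|Q_K(s)|\lsl Z$.

Let $\tilde s(\eta)=1+\zeta\phi(u+vn\cdot\eta/T)$ with $u\in\R$, $|n|=1$ and $c\le v\le C$. If $0<\ve\le1$ and $|s-\tilde s|\lsl\ve$ for $|\eta|\le T/\ve$, then
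\[
|Q_K(s)-Q_K(\tilde s)|\lsl\ve^{1/4}Z .
\]
\end{lem}

\begin{proof}
Write $\chi=\chi_K$, and let a subscript $y$ denote translation by $y$. Averaging the bound $\|\chi-\chi_y\|^2\le|y||\p K|$ over $|y|\le1/r$ gives
\begin{equation}\label{per}
\int|\hat\chi(\eta)|^2\min\{1,|\eta|^2/r^2\}\,d\eta\lesssim|\p K|/r .
\end{equation}
With $g=(S-s(0))\chi$ we have the identity
\[
s(0)^2Q_K(s)=\langle g,S_K^{-1}g\rangle-\langle\chi,g\rangle .
\]
Since $|\hat\chi|^2$ is even, $\langle\chi,g\rangle$ involves only the even part of $s-s(0)$. So \eqref{per} gives $\|g\|^2+|\langle\chi,g\rangle|\lsl Z$, which proves the first claim.

Define $\tilde S$ and $\tilde g$ from $\tilde s$ in the same way, and put $q=(s-s(0))-(\tilde s-\tilde s(0))$. Then
\[
|q(\eta)|^2+|q(\eta)+q(-\eta)|\lsl\ve\min\{1,|\eta|^2/(\ve T^2)\}+\min\{1,\ve^2|\eta|^2/T^2\}.
\]
Hence $\|g-\tilde g\|^2+|\langle\chi,g-\tilde g\rangle|\lsl\ve^{1/2}Z$. By the resolvent identity, it remains to show that $\|(S-\tilde S)w\|^2\lsl\ve^{1/2}Z$ for $w=\tilde S_K^{-1}\tilde g$. For this it suffices to prove
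\begin{equation}\label{tail}
\int_{|\eta|>T/\ve}|\hat w|^2\,d\eta\lsl\ve^{1/2}Z .
\end{equation}

The operators $\tilde S$ and $\tilde S_K^{-1}$ act separately on the lines parallel to $n$. The multiplier $\phi(u+vn\cdot\eta/T)$ is an average of indicators of half-spaces, so it is uniformly bounded on $L^4$ by the theorem of M.~Riesz. On almost every line, $\tilde S_K^{-1}=1-\zeta e^{-\la}m_\la(W_{T/v})$. By \eqref{conj}, both operators therefore have $L^4$ norm $\lsl1$, whatever the number of intervals in the section.

Let $\chi^*$ be a Gaussian mollification of $\chi$ on the scale $1/T$. Then $\|\chi-\chi^*\|_{L^4}^4\lesssim Z$. The function $(\tilde S-\tilde s(0))\chi^*$ is $\lsl1$ pointwise, and its squared $L^2$ norm is $\lsl Z$. Hence $\|\tilde g\|_{L^4}^4\lsl Z$. The same bound follows for $w$ and for $r=\tilde Sw-\tilde g$.

Now $w$ vanishes off $K$, the function $r$ vanishes on $K$, and $\tilde S$ commutes with translations. Therefore
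\[
\langle w-w_y,\tilde S(w-w_y)\rangle=\langle w-w_y,\tilde g-\tilde g_y\rangle-\langle w,r_y\rangle-\langle w_y,r\rangle .
\]
The last two integrands are supported in $K\triangle(K+y)$, which has measure at most $T|y|Z$. Also $\|\tilde g-\tilde g_y\|^2\lsl T|y|Z$. H\"older's inequality gives
\[
\|w-w_y\|^2\lsl(T|y|)^{1/2}Z,\qquad|y|\le1/T .
\]
Averaging over $|y|\le\ve/T$ proves \eqref{tail}.
\end{proof}

\begin{lem}\label{blow}
Let $0<\theta\le\nu$. Suppose that $|\Psi(\xi)|\le M\langle\rho(\xi)/T\rangle^{-d-1}$ on $\R^d$, that $|\Psi_0(\xi,u)|\le M\langle u\rangle^{-2}$ on $\p\Om\times\R$, and that
\[
|\Psi(\xi+\eta)-\Psi_0(\xi,v_\xi n_\xi\cdot\eta/T)|\le MT^\theta,\qquad\xi\in\Xi_T,\quad|\eta|\le T^{1-\theta}.
\]
Then
\[
\int\Psi\,d\xi=\int_{\p\Om}\frac T{v_\xi}\int_\R\Psi_0(\xi,u)\,du\,dS_\xi+O(MT^{1+\theta/2}).
\]
\end{lem}

\begin{proof}
We may assume that $T$ is small. In the charts (b) put $u=v_\xi t\,n_\xi\cdot e/T$, so that the volume element is $(T/v_\xi)\,du\,dS_\xi$. By (a) and the decay assumptions, restricting both integrals to $|t|\le T^{1-\theta/2}$ costs $O(MT^{1+\theta/2})$. Freezing the partition of unity at $t=0$ costs $O(MT^{2-\theta/2})$. The points $\xi\notin\Xi_T$ contribute $O(MT^{1+\nu})$. On the remaining set, replacing $\Psi$ by $\Psi_0$ costs $O(MT^\theta T^{1-\theta/2})$.
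\end{proof}

\begin{proof}[Proof of Proposition \ref{flow}]
If $\La$ is bounded, put $K=\al\La$ and $s_T=1+\zeta a_T$. Otherwise let $K$ be the interior of the complement of $\al\La$, and put $s_T=(1+\zeta a_T)^{-1}$. In both cases
\begin{equation}\label{jacobi}
\tr D(a_T,\al\La;\ell_\la)=\tr\bigl[\log(S_T)_K-(\log S_T)_K\bigr].
\end{equation}
Only the second case needs proof. Write $S=S_T$, so that $\zeta\p_\zeta S=S^2-S$. By the Schur complement formula, $\zeta\p_\zeta$ applied to the left-hand side of \eqref{jacobi} gives
\[
\tr\bigl[PSP-((S^{-1})_{\al\La})^{-1}\bigr]=\tr PSS_K^{-1}SP=\tr\bigl[S_K^{-1}(S^2)_K-S_K\bigr].
\]
The right-hand side of \eqref{jacobi} has the same derivative, and both sides vanish at $\zeta=0$.

Put $G=1+\zeta\phi$ in the first case. In the second case put
\[
G(u)=(1+\zeta\phi(u))^{-1}=1+(e^{-\la}-1)\phi(u-\la).
\]
Lemmas \ref{exact} and \ref{compare} apply to $G$ in both cases, with $-\la$ in place of $\la$ in the second. Define
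\[
\Psi(\xi)=T\p_Ts_T(\xi)\,Q_K(s_T(\xi+\cdot)),\qquad
\Psi_0(\xi,u)=-uG'(u)\,Q_K\bigl(G(u+v_\xi n_\xi\cdot(\cdot)/T)\bigr).
\]
By \eqref{a1}, \eqref{a2} and Lemma \ref{compare} with $\ve=T^{\nu/2}$, the hypotheses of Lemma \ref{blow} hold with $\theta=\nu/8$ and $M\lsl\al^{d-1}/T$.

The quantity $Q_K$ in $\Psi_0$ is the integral of the one-dimensional quantities $Q_I$ over the sections $I$ of $K$ parallel to $n_\xi$. Likewise $\om_K(tn_\xi)$ is the integral of $\om_I(t)$. So \eqref{deriv}, \eqref{jacobi} and \eqref{oned} at the temperature $T/v_\xi$ give
\[
T\p_T\tr D(a_T,\al\La;\ell_\la)=\frac{\la^2}2(2\pi)^{1-d}\int_{\p\Om}\int_\R\om_K(tn_\xi)\,T\p_Tk_{T/v_\xi}(t)\,dt\,dS_\xi+O\bigl(e^{C|\la|}\al^{d-1}T^{\nu/16}\bigr).
\]
By scaling, the main term is $\al^{d-1}U(\ell_\la)\,T\p_T\CC(\al,T)$. Thus $|T\p_T\CE(T;\ell_\la)|\lsl T^{\nu/16}$, and it remains to integrate in $T$. The function $\CE(T;\ell_\la)$ is continuous at $T=0$ by \eqref{jacobi}, because $s_T\to s_0$ in $L^1$.
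\end{proof}

\section{Proof of Proposition \ref{smooth}}\label{smoothsect}

It suffices to prove the estimate for $m_\la$ and integrate in $\la$. Let $S=1+\zeta A$, let $b$ be the convolution kernel of $A$, and put $b_x=b(\cdot-x)$. For a measurable set $\Sigma$ put $Y_\Sigma=S^{-1}-S_\Sigma^{-1}$. Then
\[
\langle b_x,Y_\Sigma b_x\rangle=\min_{w\in L^2(\Sigma)}\|S^{1/2}(S^{-1}b_x-w)\|^2=:q_\Sigma(x).
\]
Since $m_\la(t)=e^\la(t-\zeta t^2/(1+\zeta t))$, we have $D(a_T,\Sigma;m_\la)=\zeta e^\la\chi_\Sigma AY_\Sigma A\chi_\Sigma$. Therefore
\[
\tr D(a_T,\Sigma;m_\la)=\zeta e^\la\int_\Sigma q_\Sigma(x)\,dx .
\]
For $H=\{x\cdot n<0\}$, the Fourier transform along $\p H$ and Proposition \ref{known}(i) give
\begin{equation}\label{half}
\zeta e^\la\int_0^\infty q_H(-tn)\,dt=(2\pi)^{1-d}\CA(a_T,n;m_\la).
\end{equation}

Put $y_\Sigma=S_\Sigma^{-1}b_x$ and $r_\Sigma=Sy_\Sigma-b_x$; the latter vanishes on $\Sigma$. We have $\|b\|_{L^2}+\|b\|_{L^\infty}\lesssim1$ and $y_\Sigma=\chi_\Sigma(b_x-\zeta Ay_\Sigma)$. So $y_\Sigma$ and $r_\Sigma$ are $\lsl1$ in both $L^2$ and $L^\infty$. The commutators of $S$ with the coordinates have norm $\lsl T^{-1}$, and $\||\cdot|b\|\lesssim T^{-1}$. Hence
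\[
\||\cdot-x|\,y_\Sigma\|\lsl T^{-1},
\]
uniformly in $\Sigma$, including $\Sigma=\R^d$. This has two consequences.

First, $q_\Sigma(x)\lsl\|(1-\chi_\Sigma)S^{-1}b_x\|^2$. So the points of $\al\La$ farther than $r$ from the boundary contribute to $\int_{\al\La}q_{\al\La}$ at most
\[
Ce^{C|\la|}\int_{|y|>r}|S^{-1}b(y)|^2\om_{\al\La}(y)\,dy\lsl\al^{d-1}T^{-2}r^{-1}.
\]
In the same way, the part $t>r$ of \eqref{half} is $\lsl T^{-2}r^{-1}$.

Second, $q_H(x)-q_\Sigma(x)=\langle y_H,r_\Sigma\rangle-\langle r_H,y_\Sigma\rangle$ for any half-space $H$, and both integrands are supported in $\Sigma\triangle H$. Therefore
\[
|q_\Sigma(x)-q_H(x)|\lsl|(\Sigma\triangle H)\cap B(x,r^2)|+T^{-1}r^{-2}.
\]
Let $1\le r\le c\al^{1/2}$. In the charts (b), apply this bound with $\Sigma=\al\La$ and $H=\al H_{x_0}$ at the points $x=\al x_0-te$, $0<t<Cr$. Freezing the partition of unity at $x_0$ and using \eqref{half}, we obtain
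\[
|\CT(T;m_\la)-\CB(a_T;m_\la)|\lsl T^{-2}\Bigl(\frac1r+\frac{r^2}\al+r\int_{\p\La}\bigl|\al(\La\triangle H_{x_0})\cap B(\al x_0,Cr^2)\bigr|\,dS_{x_0}\Bigr).
\]
For fixed $r$ the last integral tends to zero as $\al\to\infty$, by Rademacher's theorem and dominated convergence. So it suffices to let $r\to\infty$ slowly. For regular $\La$ the integral is $O(r^{2d}(r^2/\al)^\varkappa)$ by (c), and we take for $r$ a small power of $\al$. \qed

\section{Asymptotics of $\CB(a_T;\ell_\la)$ as $T\downarrow0$}\label{lowT}

Here we prove Proposition \ref{coef}. From $U(\ell_\la)=\la^2/2$ it follows by rescaling that $U(s_1,s_2;\ell_\la)=\frac12(\ell_\la(s_1)-\ell_\la(s_2))^2$. So, with $g_T=\ell_\la\circ a_T$,
\[
8\pi^2\CA(a_T,e;\ell_\la)=\int_0^\infty\|g_T(\cdot+te)-g_T\|^2\,\frac{dt}{t^2}.
\]
Put $g=\ell_\la\circ\phi$ and $Z(y)=\int_\R(g(u+y)-g(u))^2\,du$.

\begin{lem}\label{const}
For all $Y>0$,
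\[
\int_0^YZ(y)\,\frac{dy}{y^2}=\la^2\Bigl(\log\frac Y{2\pi}-1\Bigr)+2V(\ell_\la)+O(e^{C|\la|}Y^{-1/2}).
\]
\end{lem}

\begin{proof}
We have $Z(y)\lsl y^2$ and $|Z(y)-\la^2|y||\lsl1$. So the formula holds with some constant term, which we need only identify. Since $g'(u)=\phi(u)-\phi(u-\la)$ and $-\phi'$ has Fourier transform $\pi x/\sinh\pi x$, Plancherel's theorem gives
\[
Z(y)=\frac2\pi\int_0^\infty\frac{1-\cos xy}{x^2}N(x)\,dx,\qquad N(x)=\frac{4\pi^2\sin^2(\la x/2)}{\sinh^2\pi x}.
\]
Split $N$ into $\la^2e^{-2\pi x}$ and the rest. The first part contributes
\[
\frac{2\la^2}\pi\int_0^{Y/2\pi}\Bigl(\frac{\arctan z}z-\frac{\log(1+z^2)}{2z^2}\Bigr)dz=\la^2\Bigl(\log\frac Y{2\pi}-1\Bigr)+o(1),\qquad Y\to\infty .
\]
The contribution of the second part tends to $\int_0^\infty(N(x)-\la^2e^{-2\pi x})\,x^{-1}dx$. This equals $2V(\ell_\la)$. Indeed, Gauss's formula gives
\[
\re\psi_0\Bigl(\frac12+\frac{is}{2\pi}\Bigr)=\int_0^\infty\Bigl(\frac{e^{-2\pi x}}x-\frac{\pi\cos sx}{\sinh\pi x}\Bigr)dx,
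\]
and for $f=\ell_\la$ we have $\int F(s)\cos sx\,ds=\pi(1-\cos\la x)/(x\sinh\pi x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coef}]
All $O$-terms below carry the factor $e^{C|\la|}$ and are uniform in $e$. Put $t_1=T^{1-\nu/(8d+8)}$. Since $\|g_T-\la\chi_\Om\|_{L^1}\lsl T$, the range $t>t_1$ contributes
\[
2\la^2\int_{t_1}^\infty\om_\Om(te)\,\frac{dt}{t^2}+O(T/t_1)=2\la^2\bigl[\CL_\Om(e)+p_\Om(e)(1-\log t_1)\bigr]+O(T^\delta).
\]
For $t\le t_1$, apply Lemma \ref{blow} to
\[
\Psi(\xi)=(g_T(\xi+te)-g_T(\xi))^2,\qquad\Psi_0(\xi,u)=\bigl(g(u+tv_\xi n_\xi\cdot e/T)-g(u)\bigr)^2 .
\]
Its hypotheses hold with $\theta=\nu/2$ and $M\lsl(t_1/T)^{d+1}=T^{-\nu/8}$. Thus
\[
\|g_T(\cdot+te)-g_T\|^2=\int_{\p\Om}\frac T{v_\xi}Z(tv_\xi|n_\xi\cdot e|/T)\,dS_\xi+O\bigl(\min\{T^{1+\nu/8},t^2/T\}\bigr).
\]
The second bound in the minimum holds for each of the two terms separately. The error integrates against $t^{-2}dt$ to $O(T^{\nu/16})$. By Lemma \ref{const}, the range $t\le t_1$ therefore contributes
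\[
\int_{\p\Om}|n_\xi\cdot e|\Bigl[\la^2\Bigl(\log\frac{t_1v_\xi|n_\xi\cdot e|}{2\pi T}-1\Bigr)+2V(\ell_\la)\Bigr]dS_\xi+O(T^\delta).
\]
In the sum of the two contributions, the terms containing $1-\log t_1$ cancel. Setting $e=n_x$ and integrating over $\p\La$ gives the expression \eqref{B0}, minus $U(\ell_\la)\GV\log T$, with error $O(T^\delta)$.
\end{proof}

\section{Entanglement entropy and local entropy}\label{entropy}

Let $\eta_\gamma(t)=(1-\gamma)^{-1}\log(t^\gamma+(1-t)^\gamma)$ for $\gamma>0$, with the limit taken at $\gamma=1$. Then $U(\eta_\gamma)=\pi^2(1+\gamma)/(6\gamma)$. The function
\[
F(s)=\frac{\log(1+e^{-\gamma s})-\gamma\log(1+e^{-s})}{1-\gamma}
\]
is even, and it is holomorphic and exponentially decaying in a strip. So $\eta_\gamma$ is analytic in the sense of Section \ref{results}.

Following \cite{LSS}, define the entanglement entropy and, for bounded $\La$, the local entropy by
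\[
\mathrm H_\gamma(T;\al\La)=\tr D_\al(a_T,\La;\eta_\gamma)+\tr D_\al(a_T,\R^d\setminus\La;\eta_\gamma),\qquad
\mathrm S_\gamma(T;\al\La)=\tr\eta_\gamma(W_\al(a_T;\La)).
\]
For regular $\La$ define the crossover function
\[
\CR(\theta)=(2\pi)^{1-d}\int_{\p\Om}\int_\R\bigl(p_\La(n_\xi)|t|-\om_\La(tn_\xi)\bigr)k_{\theta/v_\xi}(t)\,dt\,dS_\xi .
\]
By \eqref{cov}, $0\le\CR(\theta)\lesssim\theta^{-\varkappa}$, and the quantity \eqref{Cdef} equals $\CR(\al T)-\CR(\al)$. All our coefficients are the same for $\La$ and its complement. Theorems \ref{main} and \ref{three} therefore give the following.

\begin{cor}
Let $\La$ be regular, let $a_T$ be the Fermi symbol, and let $\gamma>0$. Put
\[
\mathrm h_\gamma(\al,T)=\begin{cases}\CB(a_T;\eta_\gamma)-U(\eta_\gamma)\CR(\al T),&T>0,\\ U(\eta_\gamma)(\GV\log\al+\GG)+V(\eta_\gamma)\GV,&T=0.\end{cases}
\]
Then there is $\delta>0$ such that, uniformly in $T\in[0,1]$,
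\begin{align*}
\mathrm H_\gamma(T;\al\La)&=2\al^{d-1}\mathrm h_\gamma(\al,T)+O(\al^{d-1-\delta}),\\
\mathrm S_\gamma(T;\al\La)&=\Bigl(\frac\al{2\pi}\Bigr)^d|\La|\int\eta_\gamma(a_T)\,d\xi+\al^{d-1}\mathrm h_\gamma(\al,T)+O(\al^{d-1-\delta}),
\end{align*}
where the second formula assumes that $\La$ is bounded.
\end{cor}

If $d=1$ and $\La$ has endpoints $x_1<\dots<x_{2n}$, then $p_\La|t|-\om_\La(t)=-\sum_{i<j}(-1)^{i+j}(|t|-x_j+x_i)_+$. Integrating by parts twice gives
\[
\CR(\theta)=\frac1{2\pi^2}\sum_{\xi\in\p\Om}\sum_{i<j}(-1)^{i+j}\log\bigl(1-e^{-2\pi\theta(x_j-x_i)/v_\xi}\bigr).
\]
In particular, let $\La=(0,1)$, let $h$ be even, $\Om=(-k,k)$ and $v=h'(k)$. Then
\[
\tfrac12\mathrm H_\gamma(T;\al\La)=\frac{1+\gamma}{6\gamma}\log\Bigl[\frac{kv}{\pi T}\bigl(1-e^{-2\pi\al T/v}\bigr)\Bigr]+\frac{V(\eta_\gamma)}{\pi^2}+O(\al^{-\delta}+T^\delta).
\]
Adding the leading volume term $\frac{1+\gamma}{6\gamma}\pi\al T/v$ turns the logarithm into $\log\bigl[\frac{2kv}{\pi T}\sinh\frac{\pi\al T}v\bigr]$. This is the formula predicted in \cite{CC}, now with its additive constant.

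For two unit balls,
\[
\GV=\frac1{\pi^2\Gamma(d)},\qquad\frac\GG\GV=\log4+\frac32\Bigl(\psi_0(1)-\psi_0\Bigl(\frac{d+1}2\Bigr)\Bigr).
\]
For $f(t)=t(1-t)$ we have $U(f)=1$ and $V(f)=1-\psi_0(1)$. Theorem \ref{three} then reproduces the constant in the particle number variance found in \cite{SLMS}.

\appendix
\section{The Helffer--Sj\"ostrand formula}

We use this formula in the variable $s=\log((1-t)/t)$.

\begin{lem}\label{HS}
Let $f$ satisfy Condition \ref{fcond} with $f(0)=f(1)=0$, and let $0<\si<\gamma_0$. There is a complex measure $\gm$ on $\mathbb S$ such that
\[
f(t)=\int m_\la(t)\,d\gm(\la),\quad t\in[0,1],\qquad\int w_\si\,d|\gm|<\infty .
\]
If $f$ is analytic, one can take $\gm$ supported in $\ep\ge b/2$, with $\int w_{b/4}\,d|\gm|\lesssim M$. If $f\in C_0^\infty(0,1)$, one can make the integral converge in $C^2[0,1]$.
\end{lem}

\begin{proof}
Let $\vartheta\in C_0^\infty(-1,1)$ be equal to $1$ on $[-1/2,1/2]$. First suppose that $F\in C^2$ is supported in $|s-s_0|\le r\le1$ and that $|F^{(k)}|\le r^{-k}$ for $k\le2$. Put $\tilde F(x+iy)=(F(x)+iyF'(x))\vartheta(y/r)$, so that $|\bar\p\tilde F|\lesssim|y|r^{-2}$.

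For $z=x+iy$ let $\la(z)=z-i\pi\operatorname{sgn}y$, so that $\ep=|y|$. Then $\phi(s-\la(z))=(1-e^{s-z})^{-1}$. This differs from $(z-s)^{-1}$ by a function holomorphic in $|y|<2\pi$. The Cauchy--Pompeiu formula gives
\[
F(s)=-\frac1\pi\iint\bar\p\tilde F(z)\,\phi(s-\la(z))\,dx\,dy .
\]
This is the required representation, and $\int w_\si\,d|\gm|\lesssim r^{-\si}e^{\si|s_0|}$. It extends to $t=0,1$ by continuity, since $|m_\la|\lesssim\ep^{-1}$.

For general $f$, subtract a function in $C_0^\infty(0,1)$ so that $f$ vanishes on $X$. Then split $f$ dyadically in $\dist(t,X)\asymp2^{-j}$. In the variable $s$, the $j$th piece is a sum of boundedly many functions of the above kind, with coefficients $O(2^{-j\gamma_0})$. Near interior points of $X$ these have $r\asymp2^{-j}$ and bounded $s_0$. Near $0$ and $1$ they have $r\asymp1$ and $e^{|s_0|}\asymp2^j$. In both cases the $j$th piece contributes $O(2^{-j(\gamma_0-\si)})$ to $\int w_\si\,d|\gm|$, which is summable.

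For analytic $f$ take $\tilde F(z)=F(z)\vartheta(y/b)$. For $f\in C_0^\infty(0,1)$ take the extension by the Taylor polynomial of degree three, for which $\bar\p\tilde F=O(|y|^3)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} E.~Basor, H.~Widom, \emph{Toeplitz and Wiener--Hopf determinants with piecewise continuous symbols}, J. Funct. Anal. \textbf{50} (1983), 387--413.
\bibitem{CC} P.~Calabrese, J.~Cardy, \emph{Entanglement entropy and quantum field theory}, J. Stat. Mech. (2004), P06002.
\bibitem{Ca} M.L.~Cartwright, \emph{On analytic functions regular in the unit circle}, Quart. J. Math. \textbf{4} (1933), 246--257.
\bibitem{CH} H.~Casini, M.~Huerta, \emph{Reduced density matrix and internal dynamics for multicomponent regions}, Class. Quantum Grav. \textbf{26} (2009), 185005.
\bibitem{JK} B.-Q.~Jin, V.E.~Korepin, \emph{Quantum spin chain, Toeplitz determinants and the Fisher--Hartwig conjecture}, J. Stat. Phys. \textbf{116} (2004), 79--95.
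\bibitem{KP} W.~Koppelman, J.D.~Pincus, \emph{Spectral representations for finite Hilbert transformations}, Math. Z. \textbf{71} (1959), 399--407.
\bibitem{KL} A.~Kulikov, M.~Dam Larsen, \emph{Sharp estimates for eigenvalues of localization operators with applications to area laws}, arXiv:2603.23832.
\bibitem{LW} H.J.~Landau, H.~Widom, \emph{Eigenvalue distribution of time and frequency limiting}, J. Math. Anal. Appl. \textbf{77} (1980), 469--481.
\bibitem{LSS} H.~Leschke, A.V.~Sobolev, W.~Spitzer, \emph{Trace formulas for Wiener--Hopf operators with applications to entropies of free fermionic equilibrium states}, arXiv:1605.04429.
\bibitem{LMM} A.~Logunov, E.~Malinnikova, P.~Mozolyako, \emph{On a theorem of M.~Cartwright in higher dimensions}, arXiv:1406.5743.
\bibitem{MZ} P.~Ma, D.~Zheng, \emph{Widom asymptotics for spatial compressions of Schr\"odinger spectral projections}, arXiv:2610.29076.
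\bibitem{Pe} V.V.~Petrov, \emph{Sums of independent random variables}, Springer, 1975.
\bibitem{SLMS} N.R.~Smith, P.~Le Doussal, S.N.~Majumdar, G.~Schehr, \emph{Counting statistics for noninteracting fermions in a $d$-dimensional potential}, arXiv:2008.01045.
\bibitem{S13} A.V.~Sobolev, \emph{Pseudo-differential operators with discontinuous symbols: Widom's conjecture}, Mem. Amer. Math. Soc. \textbf{222} (2013), no.~1043.
\bibitem{S14} A.V.~Sobolev, \emph{Functions of self-adjoint operators in ideals of compact operators}, arXiv:1504.07261.
\bibitem{S17} A.V.~Sobolev, \emph{Quasi-classical asymptotics for functions of Wiener--Hopf operators: smooth vs non-smooth symbols}, arXiv:1609.02068.
\bibitem{S19} A.V.~Sobolev, \emph{On the Szeg\H o formulas for truncated Wiener--Hopf operators}, arXiv:1801.02520.
\bibitem{Sw} B.~Swingle, \emph{Entanglement entropy and the Fermi surface}, Phys. Rev. Lett. \textbf{105} (2010), 050502.
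\bibitem{SS} B.~Swingle, T.~Senthil, \emph{Universal crossovers between entanglement entropy and thermal entropy}, arXiv:1112.1069.
\bibitem{W82} H.~Widom, \emph{A trace formula for Wiener--Hopf operators}, J. Operator Theory \textbf{8} (1982), 279--298.
\end{thebibliography}

\end{document}
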